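\documentclass[pra,aps,amssymb,amsmath,nofootinbib,notitlepage,twocolumn]{revtex4-2}
\usepackage{bm,booktabs,graphicx}
\usepackage[hidelinks]{hyperref}
\newcommand{\Claim}[1]{\textbf{\textit{Claim #1.}}}
\newcommand{\Proof}{\textbf{\textit{Proof.}}}

\begin{document}

\title{Higher key rates in a Sagnac twin-field quantum key distribution network\\ with a fully untrusted source}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Sagnac ring lets many users perform twin-field (TF) quantum key distribution (QKD) with one laser, but an eavesdropper can replace the light that they encode. The key rates reported for such networks assume that she does not. In this work, we prove composable security for Sagnac TFQKD against coherent attacks with no assumption on the state of the incoming light, not even a bound on its energy. Each user discards the dim rounds in which a local threshold detector clicks, which restores the decoy-state method at single-photon light levels. We evaluate our closed-form key rates on the published parameters of a recent 127-km three-user network. For its 45-dB pair, the asymptotic rate rises from $1.398\times10^{-5}$ to $5.0\times10^{-5}$~bits per pulse, and the rate for $10^{10}$ pulses rises from zero to $1.09\times10^{-5}$. The finite-data rate of a second pair grows about 18-fold. The third pair, which had no key, is predicted to have an asymptotic one. Over a pure-loss channel, our asymptotic rate equals the tight rate previously known only for trusted lasers.
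\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Quantum key distribution (QKD) is secure only as far as its devices are described by its security proof. Twin-field QKD (TFQKD)~\cite{Lucamarini2018} places the detectors at an untrusted relay, Charlie, and can exceed the repeaterless bound~\cite{Pirandola2017}. A Sagnac ring moves the laser to Charlie as well~\cite{Zhong2019,Zhong2022}. This removes the need for phase locking and reduces each user to a pair of modulators. In return, the source is in the hands of the eavesdropper, Eve.

Mandil \textit{et al.}~\cite{Mandil2026} recently operated such a ring over 127~km with three users. From measured signal data and modeled decoy data, they obtained $1.398\times10^{-5}$~bits per pulse asymptotically over 45~dB of loss. Two of the three user pairs had an asymptotic key, and one had a finite-data key. Their analysis~\cite{Curty2019,Wang2020} takes the users' outputs to be coherent states of known intensity, and they propose to secure the source later by adding monitors and attenuators.

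Existing treatments of untrusted sources do not cover this setting. Zhao \textit{et al.}~\cite{Zhao2008,Zhao2010} treat BB84 with single-mode, phase-randomized pulses whose photon number is certified to lie in a narrow window, typically around $10^6$. Xu~\cite{Xu2015} extends this approach to measurement-device-independent QKD. However, the signal states of Ref.~\cite{Mandil2026} are not phase randomized. Moreover, attenuation inside a ring must be made up with launch power, and Rayleigh backscattering grows in proportion~\cite{Mandil2025}. Huang \textit{et al.}~\cite{Huang2025} analyze sending-or-not-sending TFQKD with monitored sources in terms of photon-number probabilities. In a ring, Eve also controls the coherences between photon numbers, and she can feed one user's output into the other user's station. Recent analyses of Trojan-horse attacks~\cite{Wiesemann2026} admit general injected states, but they assume a trusted laser and a bound on the injected photon number.

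In this paper, we remove every assumption on the state of the incoming light and raise the key rates at the same time. We show that a local veto on dim rounds makes decoy-state inequalities valid for an arbitrary source. We then give a four-phase protocol with an explicit finite-data key length, and a two-phase protocol that asymptotically determines the exact phase error rate. The latter attains the loss-only rate that Lin and L\"utkenhaus~\cite{Lin2018} derived for trusted lasers and collective attacks. To our knowledge, this is the first security proof for TFQKD with a source of arbitrary state and unbounded energy. Our work is theoretical, and its numbers are evaluations of formulas on published parameters.

\section{Protocol}\label{sec:protocol}
Each user has an intensity modulator (IM) of relative transmittance $t\in[0,1]$, a phase modulator (PM), and a threshold detector on a tap, which we call the monitor. Fix $0<r<1/\sqrt2$. The four-phase protocol has five steps. (1) In each of $N$ rounds, each of the two users independently picks the signal setting $s$ ($t_s=r$), the decoy setting $\mu$ ($t_\mu=1$), or the vacuum setting $\omega$ ($t_\omega=0$), with probabilities $P_s,P_\mu,P_\omega$. For $s$, the phase is $\pi\kappa+\pi\beta/2$, with a uniformly random bit $\kappa$ and basis $\beta\in\{0,1\}$. For $\mu$, the phase is uniform on $[0,2\pi)$. (2) A user who picked $s$ or $\omega$ vetoes the round if their monitor clicks. For $\mu$, the monitor is ignored. (3) Charlie interferes the two pulses and announces the successful rounds, in which exactly one of his detectors fired, together with that detector. (4) After all of Charlie's announcements, the users disclose their settings, bases, and vetoes. Among successful rounds with no veto, they count the $n_s$, $n_\mu$, and $n_\omega$ rounds in which both picked $s$, $\mu$, and $\omega$, respectively. Of the $n_s$ signal rounds, the $n_K$ with equal bases form the raw key, with the second user flipping bits according to the announced detector. (5) The users correct errors, disclosing at most $\ell_{\rm EC}$ bits, where $\ell_{\rm EC}$ is a preselected function of the announced data. They then verify and compress the key by two-universal hashing.

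To state the key length, let $\gamma=1+r+r^2$ and
\begin{equation}\label{eq:ab}
a=\frac{\gamma P_s^2}{2(1-2r^2)P_\omega^2},\qquad
b=\frac{\gamma r^2P_s^2}{2(1-r^4)^2P_\mu^2}.
\end{equation}
Before the session, fix $\epsilon>0$ and $0<\lambda<\min\{1,1/a,1/b\}$, and write $\Lambda=1+\lambda\gamma/2$. Define
\begin{equation}\label{eq:L}
L=\frac{n_s\ln\Lambda+n_\omega\ln(1-\lambda a)+n_\mu\ln(1-\lambda b)+\ln\epsilon}{\ln\Lambda-\ln(\Lambda-\lambda)}.
\end{equation}
The phase error rate is bounded by $\bar e=\max\{0,1-L/n_K\}$, and the key length is
\begin{equation}\label{eq:len}
\ell=n_K[1-h(\bar e)]-\ell_{\rm EC}-2\log_2\frac1{2\epsilon_{\rm PA}}-\log_2\frac2{\epsilon_{\rm EV}},
\end{equation}
rounded down, with no key if $\ell\le0$. Here $h$ is the binary entropy, set to 1 for arguments above $1/2$. In Appendix~\ref{app:theory}, we prove that this key is $(2\sqrt\epsilon+\epsilon_{\rm PA}+\epsilon_{\rm EV})$-secure for any source.

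For very long sessions, basis sifting can be avoided. In the two-phase protocol, signals always have $\beta=0$ and any $0<r<1$ is allowed. The vacuum setting is replaced by finitely many dim test settings $t_0,\dots,t_J$ with a random phase $\pm\pi/2$, which are also subject to the veto. Let $s_1,s_2$ be the signal intensities in honest operation and $S=s_1+s_2$. Let $D(u)$ be Charlie's success probability when both are multiplied by $u$. In Appendix~\ref{app:exact}, we prove that this protocol approaches the rate
\begin{align}
R&=D(1)\,[1-f\,h(e)-h(e_{\rm ph})],\label{eq:R}\\
e_{\rm ph}&=\frac12\left[1+\exp(-2S)\,\frac{D(-1)}{D(1)}\right],\label{eq:eph}
\end{align}
while remaining secure for any source. Here $e$ is the quantum bit error rate (QBER), $f$ is the error-correction inefficiency, and $D(-1)$ is the analytic continuation of $D$.

\section{Setup}\label{sec:setup}
We consider the ring of Ref.~\cite{Mandil2026} with monitors added at the users' stations. Eve controls the laser, the fibers, Charlie's detectors, and any inactive user. The light she injects may occupy any finite number of modes, be entangled with her memory, and depend on all light that has already left either station.

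We trust the two active stations in the following respects. (i) The optics are linear and passive, and all internal ports carry vacuum. In setting $j$ with phase $\theta$, a photon in mode $k$ leaves with amplitude $\sqrt{t_jT_k}\,e^{i\theta}$, triggers the monitor with probability $\tau_{jk}$, and is otherwise absorbed. Modes do not mix, and the fixed transmittance $T_k<1$ may depend on the mode. This description covers every mode that the modulators affect, in either direction. (ii) The monitor has no memory and has dark count probability $p_d$. (iii) Eve has no access to the absorbed light, and none to the users' choices or monitor results except through the outgoing light and the announcements.

The four-phase protocol requires only that the monitor be efficient enough:
\begin{equation}\label{eq:cond}
\tau_{sk}=\tau_{\omega k}\ge(1-r)\,T_k\quad\text{for all }k.
\end{equation}
A fixed tap ahead of the modulators is sufficient. For example, take $r=0.15$, modulators with 9-dB loss, and a 25\% tap with a 25\%-efficient detector at each port. Then $\tau=0.0625$ and $(1-r)T=0.060$.

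The two-phase protocol requires a balanced station,
\begin{equation}\label{eq:bal}
\tau_{jk}=(1-t_j)\,T_k\quad\text{for all }j,k.
\end{equation}
This describes a dual-output IM with the monitor on its second output, when the transmittance after the first output equals the monitor's efficiency.

\section{Source Independence}\label{sec:source}
Suppose that Eve injects $m+d$ photons into one mode. The probability that $m$ of them leave and none triggers the monitor is
\begin{equation}
\binom{m+d}{m}(t_jT)^m\,(1-t_jT-\tau_j)^d .
\end{equation}
Without a veto, the last factor depends on the setting. Since Eve knows $d$, she learns more about the setting than the emitted photon number reveals. This is why the usual decoy-state argument fails for untrusted sources~\cite{Zhao2008,Xu2015}.

Under Eq.~\eqref{eq:bal}, the last factor is $(1-T)^d$ for every setting. The setting then enters only through the operator $(\sqrt{t_j}e^{i\theta})^{\hat m}$, where $\hat m$ counts emitted photons. This operator is known as noiseless attenuation~\cite{Micuda2012}. Up to normalization, it is also how a trusted coherent state depends on the setting. Any linear decoy-state inequality that uses only this dependence therefore holds whatever Eve injects. Under Eq.~\eqref{eq:cond}, the last factor is smallest for the signal setting, which is the safe direction for our bound.

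In honest operation with equality in Eq.~\eqref{eq:cond}, and neglecting $p_d$, a signal round escapes both vetoes with probability
\begin{equation}\label{eq:pass}
P_{\rm pass}=\exp[-S(1-r)/r].
\end{equation}
For the finite-data parameters below, $P_{\rm pass}$ exceeds 0.82. Each monitor registers at most 0.13 photons per pulse on average, so no bright pulses are needed.

\section{Results}\label{sec:results}
We take the channel transmittances $\eta_1,\eta_2$, signal intensities, and detector-averaged QBERs from Table~I of Ref.~\cite{Mandil2026}. That work reports background noise of about $10^{-6}$ per pulse. We assign this to each of Charlie's detectors, for a total of $p_b=2\times10^{-6}$. Its measured gains are not tabulated, so we calculate all gains from these parameters. We set $f=1$, as in the key rate formula of Ref.~\cite{Wang2020}.

Write $x=\eta_1s_1+\eta_2s_2$ and $Q=x+p_b$. For coherent light, Poissonian background, and visibility $v$,
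\begin{equation}\label{eq:D}
D(u)=e^{-z_+}+e^{-z_-}-2e^{-z_+-z_-},
\end{equation}
where $z_\pm=[(1\pm v)ux+p_b]/2$. To first order, $D(u)=ux+p_b$, so that
\begin{equation}\label{eq:eph1}
e_{\rm ph}=\frac12\left[1-\exp(-2S)\,\frac{x-p_b}{x+p_b}\right].
\end{equation}
Higher orders change our rates by less than 1\%.

\begin{table*}[t]
\centering
\caption{Key rates in units of $10^{-5}$ bits per pulse. Our infinite-data rates use the two-phase protocol, and our finite-data rates ($N=10^{10}$) use the four-phase protocol. The rates of Ref.~\cite{Mandil2026} assume a trusted source. As in that work, the losses and the repeaterless bound include the efficiency of Charlie's detectors. Starred values are our assumptions.}
\label{tab:rates}
\begin{tabular}{lcccccccccc}
\toprule
&&&&&&\multicolumn{2}{c}{\textbf{Infinite data}}&\multicolumn{2}{c}{\textbf{Finite data}}&\textbf{Repeaterless}\\
\cmidrule(lr){7-8}\cmidrule(lr){9-10}
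\textbf{Users}&Loss (dB)&$s_1$&$s_2$&QBER&$e_{\rm ph}$&Ref.~\cite{Mandil2026}&This work&Ref.~\cite{Mandil2026}&This work&\textbf{bound}\\
\midrule
Alice+Bob&18.6+26.1&0.0049&0.0226&6.50\%&4.19\%&1.398&5.0&0&1.09&4.889\\
Alice+Danny&18.6+15.5&0.0223&0.0116&5.03\%&3.57\%&7.190&31&0.4408&7.9&56.14\\
Bob+Danny&33.5+15.5&0.045$^*$&0.0007$^*$&11\%$^*$&8.73\%&0&0.30&0&0&1.82\\
\bottomrule
\end{tabular}
\end{table*}

Table~\ref{tab:rates} lists the resulting rates. For Alice and Bob, $Q=1.251\times10^{-4}$, $h(e)=0.347$, and $h(e_{\rm ph})=0.251$. This gives $R=5.0\times10^{-5}$, which is 3.6 times the reported rate and level with the repeaterless bound. For Alice and Danny, the factor is 4.3. For Bob and Danny, Ref.~\cite{Mandil2026} reports about 49~dB of loss, expects a QBER above 10\%, and obtains no key. With the intensities in the table, Eq.~\eqref{eq:R} is positive for any QBER up to 13.5\%. The two-user configuration of the same work is treated in Appendix~\ref{app:twouser}.

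For finite data, we choose $r=0.15$ and $(P_s,P_\mu,P_\omega)=(0.85,0.05,0.10)$, so that $\gamma=1.1725$, $a=44.35$, and $b=3.816$. We set $\epsilon=10^{-15}$ and $\epsilon_{\rm PA}=\epsilon_{\rm EV}=10^{-8}$, for a total security parameter below $10^{-7}$. When Charlie's mean count is $z$, his success probability lies between $ze^{-z}$ and $z$. We use the unfavorable end for each expected count:
\begin{align}
n_s&=2n_K=NP_s^2P_{\rm pass}\,Qe^{-Q},\nonumber\\
n_\mu&=NP_\mu^2(x/r+p_b),\qquad n_\omega=NP_\omega^2P_{\rm pass}\,p_b .
\end{align}
Table~\ref{tab:counts} gives these counts and the key lengths for $\ell_{\rm EC}=fn_Kh(e)$. Alice and Bob now have a finite-data key. The finite-data rate of Alice and Danny exceeds even their previously reported asymptotic rate. With $f=1.16$, the two rates are $0.87\times10^{-5}$ and $7.0\times10^{-5}$. With $f=1$, $N\to\infty$, and $P_s\to1$, the four-phase protocol gives $1.96\times10^{-5}$ and $1.18\times10^{-4}$. A fixed tap is thus enough to improve on the asymptotic rates reported for both pairs.

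\begin{table}[b]
\centering
\caption{Evaluation of Eqs.~\eqref{eq:L} and~\eqref{eq:len} for $N=10^{10}$.}
\label{tab:counts}
\begin{tabular}{lcc}
\toprule
&Alice+Bob&Alice+Danny\\
\midrule
$P_{\rm pass}$&0.8557&0.8252\\
$n_s$&773\,400&3\,794\,000\\
$n_K$&386\,700&1\,897\,000\\
$n_\mu$&20\,570&105\,850\\
$n_\omega$&172&166\\
$\lambda$&0.008&0.005\\
$L$&$3.5913\times10^5$&$1.7987\times10^6$\\
$\bar e$ (rounded up)&7.13\%&5.19\%\\
$\ell$&$1.09\times10^5$&$7.9\times10^5$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:discussion}
The veto removes trust in the source, while the higher rates come from better phase error estimation. The analysis of Refs.~\cite{Curty2019,Wang2020} bounds the coherences among the vacuum and two-photon terms by their worst case. In our channel model, even with perfectly known yields, its phase error bound is at least
\begin{equation*}
\frac{\exp(-S)}{Q}\Big[\big(\sqrt{p_b}+s_1\sqrt{\eta_1}+s_2\sqrt{\eta_2}\big)^2+s_1s_2(\eta_1+\eta_2)\Big]
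\end{equation*}
to lowest order in $\eta_1,\eta_2$. This equals 8.9\% for Alice and Bob and 7.1\% for Alice and Danny, which limits their rates to about $2.8\times10^{-5}$ and $2.2\times10^{-4}$. Part of the gap in Table~\ref{tab:rates} could therefore be closed with more decoy settings, or may reflect differences between calculated and measured gains. The remainder is out of reach of that analysis.

Several of our ingredients come from work on trusted sources. Key generation with more than two phases is due to Refs.~\cite{Ma2018,RWang2020}, and the link between phase errors and photon-number parity to Refs.~\cite{Ma2018,Curty2019}. Maeda \textit{et al.}~\cite{Maeda2019} introduced operator inequalities between signal and test states, and other finite-data analyses appear in Refs.~\cite{Curras2021,Zhou2022}. Our statistical argument uses products of test factors, as in Ref.~\cite{Zhang2020}. Appendix~\ref{app:exact} is an explicit form of the tomography proposed in Ref.~\cite{Lin2018}, using finitely many settings. We do not claim to exceed the best rates available with trusted lasers. Our contribution is to obtain such rates when Eve supplies the light.

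The scheme has hardware costs. As in other untrusted-source schemes, the monitor is trusted, and it must be protected from blinding. It must also recover between pulses, which calls for fast-gated avalanche detectors~\cite{Dixon2009}. Filters, time gates, and power limiters are still needed to keep the station within the model of Sec.~\ref{sec:setup}, which does not include modulation errors. The taps in our example add 2.5~dB per station, and a balanced station needs a transmittance no higher than its monitor's efficiency. Our tables keep the published losses and background and do not include these effects. On the other hand, our brightest state has 0.15 photons, which is 5~dB below the decoy intensities assumed in Ref.~\cite{Mandil2026}.

The projected rates depend on the background, although security does not. Ref.~\cite{Mandil2026} attributes five percentage points of the Alice--Bob QBER to its signal-to-noise ratio, which would require $p_b/Q\approx0.1$, well above its quoted noise level. In that case, Eq.~\eqref{eq:R} still gives $1.6\times10^{-5}$, but the finite-data key for this pair is lost at our parameters. We have not obtained a finite-data key for Bob and Danny at $N=10^{10}$. Lastly, the extrapolation in the two-phase protocol amplifies statistical and calibration errors. The four-phase protocol is the one suited to a near-term experiment.

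\section{Conclusion}\label{sec:conclusion}
We have proved that a Sagnac TFQKD network with local vetoes is secure against coherent attacks for any state of the light entering its stations. The veto works at single-photon light levels and costs nothing asymptotically. On the published parameters of a 127-km network, our formulas raise the asymptotic rate of the 45-dB pair from $1.398\times10^{-5}$ to $5.0\times10^{-5}$~bits per pulse. They also predict finite-data keys for two user pairs and asymptotic keys for all three. An experimental test remains to be done.

\section*{Data availability}
No new data were generated. All experimental parameters are taken from Ref.~\cite{Mandil2026}.

\appendix

\section{Theory of the veto and security of the four-phase protocol}\label{app:theory}
In this Appendix, we derive Eq.~\eqref{eq:len}. Let $\bm d=(d_k)$ list the numbers of photons that remain inside a station, and let $\hat m$ be the total number emitted. The Kraus operators of the fixed loss are
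\begin{equation*}
A_{\bm d}=\bigotimes_k\sum_{m}\sqrt{\tbinom{m+d_k}{m}T_k^m(1-T_k)^{d_k}}\;|m\rangle\langle m+d_k| .
\end{equation*}

\Claim{1} In setting $j$ with phase $\theta$, the operation of a station with result $\nu\in\{\text{pass},\text{veto}\}$ has Kraus operators
\begin{equation}\label{eq:kraus}
\sqrt{w_{j\nu}(\bm d)}\;\big(\sqrt{t_j}\,e^{i\theta}\big)^{\hat m}A_{\bm d},
\end{equation}
where $w_{j\nu}\ge0$ does not depend on $\theta$. Writing $w_j=w_{j,\rm pass}$, we have $w_\mu=1$ and, for the other settings,
\begin{equation}\label{eq:w}
w_j(\bm d)=(1-p_d)\prod_k\left(\frac{1-t_jT_k-\tau_{jk}}{1-T_k}\right)^{d_k}.
\end{equation}

\Proof{} By the binomial theorem, the station maps an $n$-photon state of mode $k$ to
\begin{equation*}
\sum_{m+d=n}\sqrt{\tbinom{n}{m}}\,\big(\sqrt{t_jT_k}\,e^{i\theta}\big)^m|m\rangle|\chi_d\rangle .
\end{equation*}
Here $|\chi_d\rangle$ is a $d$-photon state of the monitor and absorber that does not depend on $m$. Its squared norm is $(1-t_jT_k)^d$. Its component with an empty monitor has squared norm $(1-t_jT_k-\tau_{jk})^d$. The monitor's measurement is diagonal in photon number, so tracing out the monitor and absorber leaves no cross terms between different $\bm d$. Taking the product over modes and including dark counts gives Eqs.~\eqref{eq:kraus} and~\eqref{eq:w}. The veto weight is $\prod_k[(1-t_jT_k)/(1-T_k)]^{d_k}-w_j\ge0$. For $\mu$, every round passes and $t_\mu=1$, so $w_\mu=1$. $\square$

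In particular, Eq.~\eqref{eq:cond} implies
\begin{equation}\label{eq:order}
w_s(\bm d)\le w_\omega(\bm d),\qquad w_s(\bm d)\le w_\mu(\bm d).
\end{equation}

Next, we define phase errors. In a signal round, each user may keep the bit $\kappa$ in a qubit prepared in $|+\rangle$, which controls the operator $(-1)^{\hat m}$ on the emitted light. Measuring the qubit in the computational basis reproduces Eq.~\eqref{eq:kraus}. Measuring it in the basis $|\pm\rangle$ instead projects onto even or odd $m$. In this virtual experiment, the second user guesses that the first user's parity is opposite to their own. A raw key round therefore has a phase error exactly when the total emitted photon number is even.

We now describe the statistics of the virtual experiment under a general attack. We may assume that Eve injects at most $m_{\max}$ photons at a time, so that all sums are finite. Indeed, she could replace any larger input by vacuum. There are only $2N$ inputs, so the resulting distribution converges to the original one as $m_{\max}\to\infty$, and our bounds do not depend on $m_{\max}$.

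Let a record $o$ be any finite-valued summary of the users' choices, vetoes, and virtual outcomes in one round. From here on, $\bm d$ includes both stations, and $w$ is the product of their weights. To each record we assign a positive semidefinite matrix $M_o^{\bm d}$, indexed by the emitted photon numbers $(m,n)$ of the two users. Its quadratic form is the sum of
\begin{equation}\label{eq:form}
w(\bm d)\,\Big|\sum_{m,n}\zeta_1^m\zeta_2^n\,v_{mn}\Big|^2
\end{equation}
over the choices and results that give $o$, weighted by the probabilities of the choices. Here $\zeta=\sqrt t\,e^{i\theta}$ for each user. When parities are measured, the inner sum is restricted to those parities.

\Claim{2} Suppose that real scores $\sigma(o)$ satisfy $\sum_o\sigma(o)M_o^{\bm d}\le0$ for every $\bm d$. Let $\lambda>0$ satisfy $1+\lambda\sigma(o)>0$ for all $o$. Then, for every attack,
\begin{equation}
\Pr\Big[\sum_{i\ \rm successful}\ln[1+\lambda\sigma(o_i)]\ge\ln\frac1\epsilon\Big]\le\epsilon .
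\end{equation}

\Proof{} An attack is a sequence of isometries interleaved with the $2N$ uses of the stations, followed by a measurement that gives Charlie's announcements $C$. Insert Eq.~\eqref{eq:kraus} at each use and write $\zeta^{\hat m}=\sum_m\zeta^m\Pi_m$, where $\Pi_m$ projects onto $m$ emitted photons. Let $\vec d=(\bm d_1,\dots,\bm d_N)$. Let $|V^{C,\vec d}_{\vec m\vec n}\rangle$ be Eve's unnormalized final vector for outcome $C$ when every use is replaced by the corresponding operator $\Pi_mA_{\bm d}$. The users announce nothing before $C$, so these vectors do not depend on any of their choices or results. All such dependence lies in scalar factors, one per round. With $|V^{C,\vec d}\rangle=\sum_{\vec m,\vec n}|\vec m,\vec n\rangle|V^{C,\vec d}_{\vec m\vec n}\rangle$, we obtain
\begin{equation*}
\Pr[C,o_1,\dots,o_N]=\sum_{\vec d}\langle V^{C,\vec d}|\bigotimes_iM_{o_i}^{\bm d_i}\otimes I\,|V^{C,\vec d}\rangle .
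\end{equation*}
Let $Z$ be the product of $1+\lambda\sigma(o_i)$ over the successful rounds, and let $M^{\bm d}=\sum_oM_o^{\bm d}$. In the expectation of $Z$, fix $C$ and $\vec d$ and sum over the records. An unsuccessful round contributes the tensor factor $M^{\bm d_i}$. A successful round contributes a factor that satisfies
\begin{equation*}
0\le\sum_o[1+\lambda\sigma(o)]M_o^{\bm d_i}\le M^{\bm d_i}.
\end{equation*}
Tensor products preserve the order of positive semidefinite matrices. Hence $\mathbb E[Z]$ is at most the same expression with $M^{\bm d_i}$ in every round, which is the total probability, 1. Markov's inequality completes the proof. $\square$

For $p,q\in\{0,1,2,3\}$, define
\begin{equation*}
u_{pq}=\sum r^{(m+n)/2}v_{mn},\qquad B_{pq}=\sum|v_{mn}|^2,
\end{equation*}
where both sums run over $m\equiv p$ and $n\equiv q \pmod 4$. Let $K=\sum_{p,q}|u_{pq}|^2$, $B=\sum_{p,q}B_{pq}$, and
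\begin{align*}
O={}&|u_{10}+u_{32}|^2+|u_{01}+u_{23}|^2\\
&+|u_{30}+u_{12}|^2+|u_{03}+u_{21}|^2 .
\end{align*}

\Claim{3} For $0<r<1/\sqrt2$ and all complex $v_{mn}$,
\begin{equation}\label{eq:ineq}
O\ge\gamma\left[K-\frac{|v_{00}|^2}{1-2r^2}-\frac{r^2B}{(1-r^4)^2}\right].
\end{equation}

\Proof{} Let $\rho=(1-r^4)^{-2}$. The sum of $r^{m+n}$ over the class $(p,q)$ is at most $r^{p+q}\rho$. The Cauchy--Schwarz inequality then gives $|u_{pq}|^2\le r^{p+q}\rho B_{pq}$, and so
\begin{equation}\label{eq:class}
|u_{pq}|^2-r^2\rho B_{pq}\le(1-r^{2-p-q})\,|u_{pq}|^2 .
\end{equation}
The right side is nonpositive when $p+q\ge2$. For the class $(0,0)$, write $u_{00}=v_{00}+u'$. In the same way, $|u'|^2\le(\rho-1)B_{00}\le2r^4\rho B_{00}$. Therefore
\begin{equation*}
|u_{00}|^2\le\frac{|v_{00}|^2}{1-2r^2}+\frac{|u'|^2}{2r^2}\le\frac{|v_{00}|^2}{1-2r^2}+r^2\rho B_{00}.
\end{equation*}
Adding Eq.~\eqref{eq:class} for the other fifteen classes, we find that the bracket in Eq.~\eqref{eq:ineq} is at most
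\begin{equation*}
(1-r)\big(|u_{10}|^2+|u_{01}|^2\big)-(r^{-3}-1)\big(|u_{32}|^2+|u_{23}|^2\big).
\end{equation*}
For any complex $y,y'$, we have $2|yy'|\le r^3|y|^2+r^{-3}|y'|^2$, and so
\begin{equation*}
|y+y'|^2\ge(1-r^3)|y|^2-(r^{-3}-1)|y'|^2 .
\end{equation*}
Apply this to the first two terms of $O$ and drop the other two. Since $\gamma(1-r)=1-r^3$ and $\gamma\ge1$, Eq.~\eqref{eq:ineq} follows. $\square$

We use the following published result~\cite{Tupkary2025}, in the form stated in Ref.~\cite{Curras2026}. Suppose that the first user's raw key comes from computational-basis measurements on $n_K$ qubits. Suppose also that the phase error rate in the virtual experiment exceeds $\bar e$ with probability at most $\epsilon$, where $\bar e$ and $\ell_{\rm EC}$ are functions of the announced data. Then a key of the length in Eq.~\eqref{eq:len} is $(2\sqrt\epsilon+\epsilon_{\rm PA})$-secret and $\epsilon_{\rm EV}$-correct.

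\Claim{4} If both stations satisfy (i)--(iii) and Eq.~\eqref{eq:cond}, then the four-phase protocol is $(2\sqrt\epsilon+\epsilon_{\rm PA}+\epsilon_{\rm EV})$-secure against every attack, including every choice of source.

\Proof{} We evaluate Eq.~\eqref{eq:form} for rounds with no veto. If both users pick $s$, averaging over their independent phases removes all cross terms between classes. This gives $M_s=P_s^2w_sK$. Likewise, $M_\mu=P_\mu^2w_\mu B$ and $M_\omega=P_\omega^2w_\omega|v_{00}|^2$. If both pick $s$ and the basis $\beta$, the sum over odd $m$ and even $n$ is
\begin{equation*}
i^\beta\big[(u_{10}+u_{32})+(-1)^\beta(u_{30}+u_{12})\big].
\end{equation*}
Averaging its squared modulus over $\beta$ removes the cross term, and the same holds for even $m$ and odd $n$. The bases agree with probability $1/2$, so key rounds without a phase error have $M_{\rm odd}=P_s^2w_sO/2$. Multiplying Eq.~\eqref{eq:ineq} by $P_s^2w_s/2$ and using Eqs.~\eqref{eq:order} and~\eqref{eq:ab}, we obtain
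\begin{equation*}
\frac\gamma2M_s-M_{\rm odd}-aM_\omega-bM_\mu\le0
\end{equation*}
for every $\bm d$. Among rounds with no veto, assign the score $\gamma/2-1$ to odd key rounds, $\gamma/2$ to all other signal rounds, $-a$ to vacuum rounds, and $-b$ to decoy rounds. Rounds with a veto or with unequal settings score 0. By Claim~2, except with probability $\epsilon$,
\begin{multline*}
(n_s-n_{\rm odd})\ln\Lambda+n_{\rm odd}\ln(\Lambda-\lambda)\\
+n_\omega\ln(1-\lambda a)+n_\mu\ln(1-\lambda b)<\ln(1/\epsilon),
\end{multline*}
where $n_{\rm odd}$ counts the raw key rounds without a phase error. This rearranges to $n_{\rm odd}>L$. The phase error rate is then at most $\bar e$, and the quoted result applies. $\square$

\section{Exact phase error rate in the two-phase protocol}\label{app:exact}
In this Appendix, we derive Eqs.~\eqref{eq:R} and~\eqref{eq:eph}. Under Eq.~\eqref{eq:bal}, the pass weight of two dim settings is the constant $(1-p_d)^2$. It only multiplies the key rate, so we set $p_d=0$. For $\alpha,\alpha'\in\{0,1\}$ and real $t$, define
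\begin{align*}
F_{\alpha\alpha'}(t)&=\sum_{p,q\ge0}t^{p+q}\,v_{2p+\alpha,\,2q+\alpha'},\\
G(t)&=\sum_{\alpha,\alpha'}t^{\alpha+\alpha'}\,|F_{\alpha\alpha'}(-t)|^2 .
\end{align*}
By Eq.~\eqref{eq:form}, a key round with parities $(\alpha,\alpha')$ has the form $P_s^2r^{\alpha+\alpha'}|F_{\alpha\alpha'}(r)|^2$. If both users pick the test setting $t_j$, each with probability $P_j$, then $\zeta=\pm i\sqrt{t_j}$ and the form is $P_j^2G(t_j)$. It follows that
\begin{equation}\label{eq:neg}
M_{\rm even}-M_{\rm odd}=P_s^2\,G(-r).
\end{equation}
The phase error rate is thus fixed by the test gain extrapolated to a negative intensity.

\Claim{5} For $0<r<1$ and $\delta>0$, there are $t_0,\dots,t_J\in[0,1)$ and real $c_0,\dots,c_J$ such that, for all $v_{mn}$,
\begin{equation}\label{eq:extrap}
\Big|G(-r)-\sum_jc_jG(t_j)\Big|\le\delta B .
\end{equation}

\Proof{} Write $G(t)=\sum_kg_kt^k$. The coefficient $g_k$ is a sum of terms $\pm\bar v_{mn}v_{m'n'}$, over pairs with equal parities and $m+n+m'+n'=2k$. Each $(m,n)$ has at most $k+1$ partners. Since $2|yy'|\le|y|^2+|y'|^2$, we have $|g_k|\le(k+1)B$.

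Choose $J$ with $\sum_{k>J}(k+1)r^k\le\delta/2$. Let $t_j=j\Delta$, and let $c_j$ be the Lagrange weights for evaluation at $-r$. Then $\sum_jc_jt_j^k=(-r)^k$ for $k\le J$, and $c_j=O(\Delta^{-J})$ as $\Delta\to0$. The left side of Eq.~\eqref{eq:extrap} is therefore at most
\begin{equation*}
B\sum_{k>J}(k+1)\Big(r^k+\sum_j|c_j|t_j^k\Big)\le B\,[\delta/2+O(\Delta)].
\end{equation*}
Any sufficiently small $\Delta$ proves the claim. $\square$

\Claim{6} If both stations satisfy (i)--(iii) and Eq.~\eqref{eq:bal}, then the two-phase protocol can be made secure against every attack, with any fixed security parameter. In honest operation, its asymptotic rate comes arbitrarily close to Eq.~\eqref{eq:R}.

\Proof{} Among rounds with no veto and equal settings, assign the scores $+1$ and $-1$ to even and odd key rounds, $-c_jP_s^2/P_j^2$ to test $j$, and $-\delta P_s^2/P_\mu^2$ to decoy rounds. All other rounds score 0. By Eqs.~\eqref{eq:neg} and~\eqref{eq:extrap}, Claim~2 applies. Take $\lambda=N^{-1/2}$ with $N\ge4\max\sigma^2$, and use $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$. Except with probability $\epsilon$,
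\begin{multline}\label{eq:count}
n_{\rm even}-n_{\rm odd}\le P_s^2\Big[\sum_j\frac{c_jn_j}{P_j^2}+\frac{\delta n_\mu}{P_\mu^2}\Big]\\
+\sqrt N\Big(\ln\frac1\epsilon+\max_o\sigma(o)^2\Big),
\end{multline}
where $n_j$ counts the successful, unvetoed rounds of test $j$. Since $n_{\rm even}+n_{\rm odd}=n_K$, this bounds the phase error rate by announced data. Security follows as in Claim~4.

In honest operation, the incoming pulses are coherent, so the vetoes are independent of Charlie's result. A round in which both users pick transmittance $t$ in the same quadrature is successful and unvetoed with probability
\begin{equation*}
H(t)=\exp[-(1-t)S/r]\,D(t/r).
\end{equation*}
By the law of large numbers, the bound on $(n_{\rm even}-n_{\rm odd})/n_K$ from Eq.~\eqref{eq:count} tends to at most $[\sum_jc_jH(t_j)+\delta]/H(r)$. As $\Delta\to0$, the sum tends to the degree-$J$ Taylor polynomial of $H$ evaluated at $-r$. Since $H$ is entire, this tends to $H(-r)$ as $J\to\infty$. Taking $\delta$ small, the bound approaches
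\begin{equation*}
\frac{H(-r)}{H(r)}=\exp(-2S)\,\frac{D(-1)}{D(1)},
\end{equation*}
which gives Eq.~\eqref{eq:eph}. Finally, $n_K/N\to P_s^2P_{\rm pass}D(1)$. Both $r$ and $P_s$ may be fixed as close to 1 as desired before these limits are taken, with $s_1,s_2$ unchanged. Then $P_s^2P_{\rm pass}$ is arbitrarily close to 1, and Eq.~\eqref{eq:R} follows. $\square$

For a symmetric pure-loss channel of total transmittance $\eta$, with $s_1=s_2=s$, we have $e=0$ and $D(u)=1-\exp(-2us\sqrt\eta)$. Our rate becomes
\begin{equation*}
R=\big(1-e^{-2s\sqrt\eta}\big)\left[1-h\!\left(\frac{1-e^{-4s+2s\sqrt\eta}}2\right)\right],
\end{equation*}
which is the trusted-source rate of Ref.~\cite{Lin2018}.

\section{Two-user configuration}\label{app:twouser}
In this Appendix, we apply Eq.~\eqref{eq:R} to the symmetric two-user ring of Ref.~\cite{Mandil2026}, where $s_1=s_2=0.014$ and the QBER is 2.92\%. We use 21.3~dB per arm, the loss implied by the repeaterless bound of $8.002\times10^{-5}$ quoted there. With $p_b=2\times10^{-6}$, we find $Q=2.096\times10^{-4}$, $e_{\rm ph}=3.63\%$, and $R=1.2\times10^{-4}$~bits per pulse. The reported rate of $6.249\times10^{-5}$ lies below that bound, whereas ours exceeds it by about 50\%.

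\end{document}
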